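\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Gravitational deflection of light by a moving Kerr-Newman black hole\\ to all post-Minkowskian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deflection of light by a Kerr-Newman (KN) black hole with an arbitrary constant velocity is studied for an arbitrary direction of incidence, to all orders of the post-Minkowskian (PM) expansion in Newton's constant. The outgoing ray is fixed by two radial integrals. We give their PM coefficients in closed form and exactly in the spin, and prove that the coefficients are positive and that both series converge precisely up to capture. The series of the observables can diverge earlier, and we derive a necessary and sufficient condition for their convergence. Two sharp thresholds follow. For light and lens both moving along the polar axis, the series of the deflection angle converges for every scattered ray if and only if the speed of the lens does not exceed an explicit critical value, which is $\sech(\pi/2)\approx0.40$ for a Schwarzschild lens. For a Kerr lens of any velocity, the series of the outgoing momentum converges for every scattered ray if and only if $a/M$ does not exceed a critical value close to $0.988$. The known second-order polar-axis angle is recovered as a special case.

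\begin{description}
\item[Keywords] Black holes; Gravitational lens; Post-Minkowskian expansion
\end{description}
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The motion of a gravitational lens changes the bending of light. This velocity effect is well understood at the first post-Minkowskian (PM) order~\cite{PB,KS,Klioner,WS}, and it has been computed at second order for rays in the equatorial plane of a moving Kerr-Newman (KN) black hole~\cite{HL}. Wang, Lin, Yang and He~\cite{WLYH} took a first step away from that plane. For a ray incident parallel to the polar axis with impact parameter $b$, and a lens with velocity $v$ along the same axis, they found
\begin{equation}
\alpha_P=(1-v)\gamma\left(\frac{4M}{b}+\frac{15\pi M^2}{4b^2}-\frac{3\pi Q^2}{4b^2}\right)+\mathcal{O}(b^{-3}),\label{source}
\end{equation}
where $M$ and $Q$ are the mass and charge, and $\gamma$ is the Lorentz factor. The spin parameter $a$ does not appear.

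More is known for a lens at rest. The geodesics are given exactly by elliptic functions~\cite{Carter,GL,WLL}. Off-equatorial deflections have been expanded to finite order by Gonzo and Shi~\cite{GS}, who also give exact hypergeometric expressions, and by Jia and collaborators~\cite{Jia1,Jia2}. Equatorial angles have been summed to all orders in the spin at fixed PM order~\cite{DHLV,Hoog}, and to all PM orders through fourth order in the spin~\cite{BDG}. For misaligned spins, an all-spin result exists at 2PM order~\cite{BCJP}. The convergence of weak-deflection series has been examined numerically for planar orbits~\cite{Jia0}. More recently, convergence has been studied for the PM expansion of the Kerr metric~\cite{DLLR}, for a high-energy limit of two-body scattering~\cite{DP}, and for a scattering phase of gravitational waves~\cite{Carmi}.

To our knowledge, however, these works give neither the general PM coefficient for an inclined ray in the KN field nor the domain in which the series of an inclined ray, or of a moving lens, converges. It would be natural to guess that this domain consists of all rays that escape capture. We show that the guess is correct for the underlying radial integrals and wrong for the observables.

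In this paper we first extend Eq.~\eqref{source} to all orders, all directions of incidence and all constant velocities, with a proof of convergence (Result~1). We then obtain a sharp convergence criterion for the outgoing momentum and direction (Result~2). It yields a critical speed of the lens (Result~3) and a critical spin (Result~4).

Section~\ref{sec2} recalls the exact light propagation. The all-order deflection is derived in Sec.~\ref{sec3}. Section~\ref{sec4} treats the series of the observables and discusses the velocity and spin effects, and Sec.~\ref{sec5} is a summary. Two analytic arguments are given in the appendices. We set $G=c=1$ and place the source and the observer at infinity. Jacobi functions have modulus $k$ unless another is shown, $k'=\sqrt{1-k^2}$, and $K$, $K'$ are the complete elliptic integrals of the first kind with moduli $k$, $k'$.

\section{Light propagation in the field of a constantly moving KN black hole}\label{sec2}

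Let the spin point along $\bm e_3$, let $M>0$, $a\ge0$ and $M^2\ge a^2+Q^2$, and let $r_+$ be the radius of the outer horizon. Restoring Newton's constant multiplies both $M$ and $Q^2$ by it and leaves $a$ unchanged. We therefore make the replacement
\begin{equation}
(M,Q^2)\longrightarrow(gM,gQ^2),
\end{equation}
under which the Kerr-Schild metric is linear in $g$. By the \emph{PM series} of a quantity we mean its Taylor series in $g$ at fixed incoming data. The physical coupling is $g=1$. Reference~\cite{WLYH} instead orders terms by powers of $1/b$. The two orderings coincide for a Schwarzschild lens. Our coefficients give either of them, but the convergence statements refer to $g$.

In the comoving frame, take a photon of unit energy with incoming direction $\bm n_0$ and impact vector $\bm b\perp\bm n_0$. Its constants of motion are
\begin{equation}
\lambda=(\bm b\times\bm n_0)\cdot\bm e_3,\qquad \eta=b^2-\lambda^2-a^2(\bm n_0\cdot\bm e_3)^2 .
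\end{equation}
We also use $\cK=\eta+(\lambda-a)^2\ge0$, $A=\eta+\lambda^2-a^2$, $r_Q=Q^2/(2M)$, and
\begin{equation}
\rho^2=r^2+a^2,\qquad U=2M(r-r_Q),\qquad \Delta_g=\rho^2-gU,\qquad P=\rho^2-a\lambda .
\end{equation}
In Boyer-Lindquist coordinates and Mino time $\tau$, the geodesic equations read~\cite{Carter,GL,WLL}
\begin{gather}
\dot r^2=R_g\equiv P^2-\cK\Delta_g=R_0+g\cK U,\qquad R_0=r^4-Ar^2-a^2\eta,\\
\dot\theta^2=\eta+a^2\cos^2\theta-\lambda^2\cot^2\theta,\qquad
\dot\phi=\frac{\lambda}{\sin^2\theta}+a\left(\frac{P}{\Delta_g}-1\right).
\end{gather}
Let $\bm w(\tau)$ be the unit vector with polar angle $\theta$ whose azimuth advances at the rate $\lambda/\sin^2\theta$, and let $u=w_3$. Then
\begin{equation}
\ddot{\bm w}=a^2u\,\bm e_3-(\eta+\lambda^2+2a^2u^2)\bm w,\qquad \bm w(0)=-\bm n_0,\qquad\dot{\bm w}(0)=\bm b,\label{neumann}
\end{equation}
and $\dot u^2=\eta-Au^2-a^2u^4$. This motion does not depend on $g$. The outgoing direction is
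\begin{equation}
\bm n=\mathcal R(\Phi)\,\bm w(T),\qquad\Phi=a(\Psi-T),\label{map}
\end{equation}
where $\mathcal R(\Phi)$ is the rotation through $\Phi$ about $\bm e_3$ and
\begin{equation}
T(g)=2\int^\infty\frac{\dd r}{\sqrt{R_g}},\qquad \Psi(g)=2\int^\infty\frac{P\,\dd r}{\Delta_g\sqrt{R_g}} .\label{TPsi}
\end{equation}
Both integrals start at the largest zero of $R_g$.

The metric of a lens with velocity $\bm v$ is the Lorentz transform of the stationary Kerr-Schild metric~\cite{WLYH}, so its rays are the Lorentz transforms of those above~\cite{Klioner,WS}. The Kerr-Schild and Boyer-Lindquist angles agree at infinity. The outgoing four-momentum and direction in the observer's frame are therefore
\begin{equation}
p'^0=\gamma(1+\bm v\cdot\bm n),\qquad \bm p'=\bm n+\gamma\bm v+\frac{(\gamma-1)(\bm v\cdot\bm n)}{v^2}\bm v,\qquad\bm n'=\frac{\bm p'}{p'^0}.\label{boost}
\end{equation}

We consider rays for which the largest zero $r_t$ of $R_1$ lies outside the horizon. Such a ray is called \emph{scattered} if this zero is simple, and \emph{critical} otherwise. In both cases $\cK>0$, because $\cK=0$ gives $R_1=[r^2+a^2(\bm n_0\cdot\bm e_3)^2]^2$. Since $r_+\ge M>r_Q$, we have $R_0(r_t)=-\cK U(r_t)<0$. It follows that $\eta\ge0$, for if $\eta<0$, then $\dot u^2\ge0$ forces $A<0$ and hence $R_0>0$. We can thus write
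\begin{equation}
R_0=(r^2-r_0^2)(r^2+a^2u_+^2),\qquad r_0>r_t,\qquad u_+=\sqrt\eta/r_0 .
\end{equation}
Then $\dot u^2=(u_+^2-u^2)(r_0^2+a^2u^2)$, so that
\begin{equation}
u=u_+\cn(\Omega\tau+c),\qquad \Omega^2=r_0^2+a^2u_+^2,\qquad k=au_+/\Omega,\label{polar}
\end{equation}
with a real constant $c$.

\section{Deflection to all post-Minkowskian orders}\label{sec3}

In this section we locate the coupling at which a given ray is captured, determine the analytic structure of $T$ and $\Psi$, and compute their coefficients. We then specialize to polar-axis incidence.

\subsection{The capture coupling}\label{sec3A}

Write $R_g=\cK U\,(g-f)$ with $f(r)=-R_0/(\cK U)$, and define
\begin{equation}
N=(r-r_Q)R_g'-R_g=3r^4-4r_Qr^3-Ar^2+2Ar_Qr+a^2\eta .\label{N}
\end{equation}
This polynomial is independent of $g$, and
\begin{equation}
f'=-\frac{2MN}{\cK U^2},\qquad N'=2(r-r_Q)(6r^2-A).\label{Nprime}
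\end{equation}
Because $R_1(r_+)=P(r_+)^2\ge0$, we have $f(r_+)\le1=f(r_t)$. Hence $N$ is negative somewhere in $(r_+,r_t)$. On the other hand, $N(r_Q)=-R_0(r_Q)\ge0$. By Eq.~\eqref{Nprime}, this is possible only if $A>0$, $r_1\equiv\sqrt{A/6}>r_Q$ and $N(r_1)<0$.

Thus $N$ has exactly two distinct zeros in $[r_Q,\infty)$, namely $r_*<r_1$ and a simple zero $r_c>r_1$. The odd part of $N$ is nonnegative at $r_1$, so $N(-r_1)<0$ as well. Counting sign changes, and noting that a zero at $r_Q$ would be double, we find that \emph{all four zeros of $N$ are real}.

The function $f$ increases on $(r_*,r_c)$ and decreases to $-\infty$ on $(r_c,\infty)$. Since $N$ is negative somewhere in $(r_+,r_t)$, and $r_t$ is the largest solution of $f=1$, we get $r_+<r_c\le r_t$. Define
\begin{equation}
g_c=f(r_c)=\max_{r\ge r_+}f\ge1,\qquad \kappa^2=\tfrac12R_{g_c}''(r_c)=6r_c^2-A>0 .\label{gc}
\end{equation}
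Scattered rays have $g_c>1$ and critical rays have $g_c=1$. For $g<g_c$ the ray has a simple turning point beyond $r_c$. At $g=g_c$ it spirals onto the spherical photon orbit $r=r_c$, whose instability rate in Mino time is $\kappa$. For $g>g_c$ it is captured. Indeed, if it had a turning point outside the horizon, the same argument applied to the black hole $(gM,a,gQ^2)$ would give $g_c/g\ge1$.

We also need the function $H=\rho^2/U$, for which $\Delta_g=U(H-g)$. On $r>r_Q$ it has a single minimum, at $r_H=r_Q+\sqrt{r_Q^2+a^2}$. From $H'(r_+)=\Delta_1'(r_+)/U(r_+)\ge0$ we obtain $r_H\le r_+<r_c$. At $r=r_c$, the equations $R_{g_c}=R_{g_c}'=0$ give
\begin{equation}
\cK U(H-g_c)=P^2\ge0,\qquad 4r_cP=\cK\Delta_{g_c}'=\cK\left[2M(H-g_c)+UH'\right]>0 .\label{Ppos}
\end{equation}
Therefore $P>0$ and $\Delta_g>0$ for all $r\ge r_c$ and $g<g_c$.

\subsection{Analytic structure of the radial integrals}\label{sec3B}

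A function $F$ on $(0,\infty)$ is completely monotone (CM) if $(-1)^nF^{(n)}\ge0$ for all $n\ge0$. A nonnegative function with a CM derivative is a Bernstein function. We use three standard facts (Chaps.~1, 3 and 6 of Ref.~\cite{SSV}).
\begin{enumerate}
\item[(i)] The CM functions are the Laplace transforms of positive measures on $[0,\infty)$.
\item[(ii)] Products, convergent sums and convergent positive superpositions of CM functions are CM. A CM function of a positive Bernstein function is CM.
\item[(iii)] Suppose that $F\ge0$ has a finite limit at $0$ and extends holomorphically to the upper half-plane with $\Imag F\ge0$. Then $F(\xi)=c_0+c_1\xi+\int\xi\,\dd\nu(t)/(\xi+t)$ with $c_0,c_1\ge0$ and a positive measure $\nu$ on $(0,\infty)$. In particular, $F$ is a Bernstein function.
\end{enumerate}

The key step is to parametrize the radius by
\begin{equation}
\xi=\sqrt{g_c-f(r)},\qquad r\ge r_c .
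\end{equation}
Since $\cK U\xi^2=R_{g_c}\simeq\kappa^2(r-r_c)^2$, the inverse function $r(\xi)$ is analytic at $0$, with $r'(0)=\sqrt{\cK U(r_c)}/\kappa$. Appendix~\ref{appA} proves that $r(\xi)$ satisfies the hypothesis of (iii). By (i) and (ii),
\begin{equation}
h(\xi)\equiv\frac{r'(\xi)}{\sqrt{\cK U}}=\int e^{-\sigma\xi}\,\dd\mu(\sigma),\qquad \mu\ge0,\qquad\int\dd\mu=h(0)=\frac1\kappa .
\end{equation}
Put $\delta=g_c-g$. Then $R_g=\cK U(\xi^2-\delta)$, and the substitution $\xi=\sqrt\delta\cosh\chi$ gives
\begin{equation}
T=2\int_0^\infty h(\sqrt\delta\cosh\chi)\,\dd\chi=2\int K_0(\sigma\sqrt\delta)\,\dd\mu(\sigma),\label{bessel}
\end{equation}
where $K_0$ is the modified Bessel function. This is finite for $\delta>0$, and $|K_0(z)|\le K_0(\Real z)$. Hence $T$ is holomorphic for $g\notin[g_c,\infty)$. We now insert the identity~\cite{DLMF}
\begin{equation}
2K_0(\sigma\sqrt\delta)=\int_0^\infty\frac{J_0(\sigma\sqrt t)}{t+\delta}\,\dd t
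\end{equation}
and use $|J_0|\le1$. For the imaginary part of $T$ and for its Taylor coefficients $T_n$, this gives
\begin{equation}
|\Imag T(g)|\le\frac{|\arg(g_c-g)|}{\kappa},\qquad |T_n|\le\frac{1}{\kappa\,n\,g_c^n}\quad(n\ge1).\label{bounds}
\end{equation}
Let $\mathbb D$ denote the disc $|g|<g_c$. The first bound and Appendix~\ref{appB} together describe the image of this disc:
\begin{enumerate}
\item[(S1)] $T(\mathbb D)$ lies in the strip $|\Imag T|<\pi/(2\kappa)$.
\item[(S2)] If $|y|<\pi/(2\kappa)$, then $T(\mathbb D)$ contains $x+iy$ for all sufficiently large real $x$.
\end{enumerate}

To treat $\Psi$, regard $r$ as a function of $x=\xi^2$, and define
\begin{equation}
Y=\frac{P^2}{\cK U}=H+x-g_c>0 .
\end{equation}
If $\Imag x>0$, then $\xi$ lies in the first quadrant, and the representation in (iii) gives $\Imag r>0$ and $\Real r>r_c>r_H$. Consequently
\begin{equation}
\Imag H=\frac{\Imag r}{2M}\left(1-\frac{a^2+r_Q^2}{|r-r_Q|^2}\right)>0 .
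\end{equation}
By (iii), $r$, $U$ and $Y$ are all Bernstein functions of $x$. With $y=x-\delta$, we have $R_g=\cK Uy$ and $\Delta_g=U(Y-y)$, so $0\le y<Y$ along the ray. Expanding $1/(Y-y)$ in a geometric series, we obtain
\begin{equation}
T=2\int_0^\infty\left[\frac{\dd r/\dd x}{\sqrt{\cK U}}\right]_{x=y+\delta}\frac{\dd y}{\sqrt y},\qquad
\Psi=2\sum_{j=0}^\infty\int_0^\infty\left[\frac{\dd r/\dd x}{U\,Y^{j+1/2}}\right]_{x=y+\delta}y^{j-1/2}\,\dd y .
\end{equation}
Each bracket is CM in $x$, so $T$ and $\Psi$ are nonconstant CM functions of $\delta$. By (i), they are holomorphic for $\Real g<g_c$ and have strictly positive Taylor coefficients in $g$. As $g\to g_c$, $T$ tends to infinity by Eq.~\eqref{bessel}. So does $\Psi$, because $P/\Delta_g\ge P/\rho^2$ has a positive lower bound for $r\ge r_c$ and $g\ge0$. Both radii of convergence are therefore exactly $g_c$.

\subsection{The PM coefficients}\label{sec3C}

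We compute the coefficients by the contour form of the finite-part method used for radial actions~\cite{DS,BDG}. For small $g$, the integrals \eqref{TPsi} are loop integrals along a fixed contour that comes from infinity, encircles $r_0$ and returns. On this contour $U/R_0$ and $U/\rho^2$ are bounded, so we may expand in $g$ term by term. Write $U^n=\sum_jc_{nj}r^j$, where
\begin{equation}
c_{nj}=\binom nj(2M)^j(-Q^2)^{n-j}.
\end{equation}
The substitution $t=r_0^2/r^2$ turns every term into Euler's integral for the Appell function $F_1$:
\begin{align}
I_{j,l,m}&\equiv\binom{-1/2}{l}\oint\frac{r^j\,\dd r}{\rho^{2m}R_0^{\,l+1/2}}\nonumber\\
&=\frac{\sqrt\pi\,\Gamma(\beta)\,r_0^{\,j-2m-4l-1}}{l!\,\Gamma(\beta+\frac12-l)}\,
F_1\!\left(\beta;\,l+\tfrac12,m;\,\beta+\tfrac12-l;\,-\frac{a^2u_+^2}{r_0^2},-\frac{a^2}{r_0^2}\right).\label{master}
\end{align}
Here $\beta=2l+m+(1-j)/2$ is positive for all indices that occur. Both arguments have modulus less than one, since $r_0>r_+\ge a$. For $m=0$ the Appell function is a Gauss function, and Pfaff's transformation changes its argument to $k^2$. We have thus proved the following.

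\medskip\noindent\textbf{Result 1.} \emph{For every scattered ray and every constant lens velocity, the outgoing momentum is given by Eqs.~\eqref{map} and \eqref{boost}, where $T=\sum_nT_ng^n$, $\Psi=\sum_n\Psi_ng^n$ and}
\begin{align}
T_n&=\frac{\sqrt\pi\,\cK^n}{n!}\sum_{j=0}^n\frac{c_{nj}}{\Omega^{4n+1-j}}\,\frac{\Gamma(2n+\frac{1-j}2)}{\Gamma(n+1-\frac j2)}\;
{}_2F_1\!\left(\tfrac{1-j}2,\,2n+\tfrac{1-j}2;\,n+1-\tfrac j2;\,k^2\right),\label{Tn}\\
\Psi_n&=\sum_{l=0}^n\cK^l\sum_{j=0}^nc_{nj}\left(I_{j,l,n-l}-a\lambda\,I_{j,l,n-l+1}\right).\label{Psin}
\end{align}
\emph{All $T_n$ and $\Psi_n$ are positive. Both series have radius of convergence $g_c>1$, the coupling at which the ray is captured.}

\medskip
Inserting truncated series for $T$ and $\Psi$ into Eqs.~\eqref{map} and \eqref{boost} therefore gives a convergent approximation for every scattered ray. If $T^{(L)}$ and $\Psi^{(L)}$ are the partial sums through order $L$ at $g=1$, then positivity and Eq.~\eqref{bounds} give, for any $g_1\in(1,g_c)$,
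\begin{equation}
0<T-T^{(L)}\le\frac{1}{\kappa(L+1)(g_c-1)g_c^L},\qquad 0<\Psi-\Psi^{(L)}\le\frac{\Psi(g_1)}{g_1^{L+1}} .
\end{equation}

\subsection{The polar-axis deflection}\label{sec3D}

Now take $\bm n_0=\bm e_3$ and $\bm v=v\bm e_3$, as in Ref.~\cite{WLYH}. Then $\lambda=0$, $u_+=1$, $\cK=\Omega^2=b^2$, $k=a/b$, $u=-\cn(b\tau)$ and $bT_0=2K$. The deflection angles $\alpha$ in the comoving frame and $\alpha_P$ in the observer's frame are exactly
\begin{equation}
\alpha=\am\Big(b\sum_{n\ge1}T_ng^n\Big),\qquad\tan\frac{\alpha_P}2=(1-v)\gamma\tan\frac\alpha2,\label{exact}
\end{equation}
with $\alpha_P$ continued continuously from $0$. Setting $g=1$ and reordering in powers of $1/b$, we find
\begin{align}
\alpha&=\frac{4M}b+\frac{3\pi(5M^2-Q^2)}{4b^2}+\frac{16M(8M^2-3Q^2)}{3b^3}\nonumber\\
&\quad+\frac{105\pi(33M^4-18M^2Q^2+Q^4)}{64b^4}-\frac{15\pi a^2(7M^2+Q^2)}{32b^4}+\mathcal O(b^{-5}),\label{alpha}\\
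\alpha_P&=(1-v)\gamma\left\{\alpha+\frac v{1+v}\left[\frac{32M^3}{3b^3}+\frac{6\pi M^2(5M^2-Q^2)}{b^4}\right]\right\}+\mathcal O(b^{-5}),\label{alphaP}\\
\Phi&=\frac{4aM}{b^2}+\frac{\pi a(10M^2-Q^2)}{2b^3}+\mathcal O(b^{-4}).\label{twist}
\end{align}

The first two orders reproduce Eq.~\eqref{source}. Its factor $(1-v)\gamma$ ceases to carry the whole velocity effect at order $b^{-3}$, and its independence of the spin ends at order $b^{-4}$. The outgoing ray also leaves the initial plane, being rotated about the axis through $\Phi$. The projected angle used in Ref.~\cite{WLYH} differs from $\alpha_P$ only at order $b^{-5}$.

As a check, for $Q=0$ Eq.~\eqref{Tn} gives $T_2/T_0=15M^2/(4\eta)-255a^2M^2/(32\eta^2)+\mathcal O(a^4)$, with $\eta=b^2-a^2$. This matches the high-energy limit of the polar-to-radial frequency ratio in Eq.~(40) of Ref.~\cite{GS} at zero axial angular momentum. Equation~\eqref{twist} likewise matches the azimuthal angle given there.

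\section{Convergence of the series for the observables}\label{sec4}

\subsection{A sharp criterion}\label{sec4A}

A PM calculation of the momentum or the direction expands Eqs.~\eqref{map} and \eqref{boost} in $g$ as well. These maps have complex poles, and (S1) and (S2) decide whether the disc $\mathbb D$ reaches them. For a given ray, define
\begin{equation}
y_c=\frac{\pi\Omega}{2\kappa},\qquad y_v=\int_0^{\arcosh[1/(u_+|v|)]}\frac{\dd\chi}{\sqrt{1+k^2\sinh^2\chi}} .\label{ycyv}
\end{equation}
If $u_+v=0$, then $y_v=K'$, which is infinite for $k=0$. Otherwise $y_v$ is the solution in $(0,K')$ of $\cn(y_v,k')=u_+|v|$. In particular, $y_v$ is nonincreasing in $k$ and in $u_+|v|$.

Consider first the momentum. The function $u$ is holomorphic for $|\Imag\Omega\tau|<K'$. So are $w_1$ and $w_2$, because Eq.~\eqref{neumann} is linear in them. If $y_c\le K'$, then (S1) and the holomorphy of $\Psi$ show that $\bm n$ is holomorphic in $\mathbb D$. If $y_c>K'$, then $k>0$, and $u$ has a periodic sequence of poles on the line $\Imag\Omega\tau=K'$. By (S2), $n_3=u(T)$ then has a pole in $\mathbb D$. The four-momentum $p'^\mu$ is an invertible linear transform of $(1,\bm n)$, so it has the same singularities for every $\bm v$.

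For the direction, let $\bm v=v\bm e_3$. Then
\begin{equation}
n_3'=\frac{n_3+v}{1+vn_3},\qquad n'_{1,2}=\frac{n_{1,2}}{\gamma(1+vn_3)} .
\end{equation}
The addition theorem shows that, in the strip $|\Imag\zeta|<K'$, $\cn\zeta$ is real and of modulus greater than one only at the points $\zeta=2jK+iy$ with integer $j$ and $y\neq0$. At these points $\cn\zeta=(-1)^j/\cn(y,k')$. For $u_+v\ne0$, the zeros of $1+vu$ in this strip therefore form periodic sequences on the lines $|\Imag\Omega\tau|=y_v$. Each of them is a pole of $n_3'$, since there $u+v=v-1/v\ne0$. By (S1) and (S2), $\mathbb D$ is free of such poles exactly when $y_c\le y_v$. If $u_+v=0$, the argument for the momentum applies unchanged.

\medskip\noindent\textbf{Result 2.} \emph{(a) For any lens velocity, the PM series of the outgoing four-momentum converges throughout $|g|<g_c$ if and only if $y_c\le K'$. (b) For a velocity along the spin axis, the PM series of the outgoing direction converges throughout $|g|<g_c$ if and only if $y_c\le y_v$.}

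\medskip
Both statements hold for every direction of incidence. For $a=0$, part (b) covers every velocity, because $\bm e_3$ can be chosen along $\bm v$.

To infer divergence at the physical coupling, we use the following persistence property. \emph{If a critical ray violates either condition, then the corresponding series diverges at $g=1$ for all scattered rays sufficiently close to it.} Indeed, the critical ray has $g_c=1$, and hence a pole at a point $|g|<1$ where $T$ takes a singular value of the angular motion. That value depends continuously on the ray. By Eqs.~\eqref{Tn} and \eqref{bounds}, so does $T$, locally uniformly in $|g|<1$. Hurwitz's theorem then keeps the pole inside the unit disc for nearby rays. Nearby scattered rays exist, since increasing $\eta$ at fixed $\lambda$ and $\bm n_0$ makes $R_1(r_c)$ negative.

\subsection{Discussion of the velocity effect}\label{sec4B}

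We return to the configuration of Sec.~\ref{sec3D}. The series of $\alpha_P$ obeys the criterion of Result~2(b). Its failure gives a pole of $\cos\alpha_P=n_3'$, while
\begin{equation}
\frac{\dd\alpha_P}{\dd T}=\frac{b\,\dn(bT)}{\gamma\,[1-v\cn(bT)]}
\end{equation}
is holomorphic for $|\Imag bT|<y_v$.

Here $R_1=\rho^4-b^2\Delta_1$, so the scattered rays are those with $b>b_c$, where $b_c^2=\min_{r>r_+}\rho^4/\Delta_1$. The minimum lies at the root $r_p>M$ of
\begin{equation}
r^3-3Mr^2+(a^2+2Q^2)r+Ma^2=0,\label{cubic}
\end{equation}
and the critical ray has
\begin{equation}
b_c^2=\frac{2r_p(r_p^2+a^2)}{r_p-M},\qquad \kappa_c^2=6r_p^2+2a^2-b_c^2,\qquad k_c=\frac a{b_c}.
\end{equation}

This ray satisfies $y_c<K'$. To see this, insert $Q^2\le M^2-a^2$ into Eq.~\eqref{cubic}, which gives $(r_p-M)(r_p^2-2Mr_p-a^2)\ge0$. Hence $b_c^2\le4r_p^2\le2\kappa_c^2$ and $y_c\le\pi/\sqrt2<2.3$. On the other hand, $b_c^2\ge2r_p^3/(r_p-M)\ge27M^2/2$, so $k_c^2\le2/27$ and $K'\ge\ln(4/k_c)>2.6$~\cite{DLMF}. The critical ray therefore satisfies $y_c\le y_v$ exactly when $|v|\le v_P$, where
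\begin{equation}
v_P=\cn\left(\frac{\pi b_c}{2\kappa_c},\,\sqrt{1-\frac{a^2}{b_c^2}}\right)\in(0,1).\label{vP}
\end{equation}

It remains to show that no scattered ray is more restrictive. For these rays,
\begin{equation}
N=\rho^2(3r^2-4r_Qr-a^2)-b^2(r^2-2r_Qr-a^2).
\end{equation}
The last bracket is positive at $r_c>r_H$, and $N'(r_c)>0$, so $r_c$ increases with $b$. Using $N(r_c)=0$ and $\kappa^2=6r_c^2+2a^2-b^2$, we obtain
\begin{equation}
\frac{2b^2}{\kappa^2+b^2}=\frac{r_c^2+a^2}{3r_c^2+a^2}\left(2+\frac{1+a^2/r_c^2}{1-2r_Q/r_c-a^2/r_c^2}\right).
\end{equation}
Both factors are nonincreasing in $r_c$. Thus $y_c=\pi b/(2\kappa)$ is nonincreasing in $b$, whereas $y_v$ is nondecreasing because $k=a/b$. For $|v|\le v_P$ every scattered ray satisfies the criterion, and it has $g_c>1$. For $|v|>v_P$ the persistence property applies.

\medskip\noindent\textbf{Result 3.} \emph{For a KN lens moving along its polar axis, the PM series of $\alpha_P$ converges for every scattered ray incident along that axis if and only if $|v|\le v_P$. For $|v|>v_P$ it diverges for all $b$ in some interval immediately above $b_c$.}

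\medskip
For $a=0$, Eq.~\eqref{vP} becomes $v_P=\sech[\pi/(2\sqrt{2-3M/r_p})]$. In that case $y_c$ depends only on $b$, and $u_+\le1$, so the same threshold holds for the series of $\bm n'$ when all directions of incidence are admitted. Table~\ref{tab1} lists three examples.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Lens & $r_p/M$ & $b_c^2/\kappa_c^2$ & $k_c$ & $v_P$\\ \hline
Schwarzschild & $3$ & $1$ & $0$ & $\sech(\pi/2)\approx0.40$\\
$|Q|=M$, $a=0$ & $2$ & $2$ & $0$ & $\sech(\pi/\sqrt2)\approx0.21$\\
$a=M$, $Q=0$ & $1+\sqrt2$ & $1+1/\sqrt2$ & $(\sqrt2-1)/2$ & $\approx0.22$
\end{tabular}
\end{ruledtabular}
\caption{The critical speed \eqref{vP} for three lenses.}\label{tab1}
\end{table}

Weakly deflected rays tolerate much higher speeds. Positivity gives $|\Imag T(g)|\le T(|g|)-T_0$, so the series of $\alpha_P$ converges whenever $b[T(1)-T_0]<y_v$. For the values $M/b=10^{-5}$ and $|v|\le0.99$ tabulated in Ref.~\cite{WLYH}, the left side is about $4\times10^{-5}$ and the right side exceeds $0.14$. Those values lie well inside the domain of convergence.

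\subsection{Discussion of the spin effect}\label{sec4C}

Finally, let $Q=0$, admit all directions of incidence, and apply Result~2(a). The equation $N(r_c)=0$ gives $\kappa^4=A^2-12a^2\eta$. Since $A=\Omega^2(1-2k^2)>0$ and $a^2\eta=\Omega^4k^2k'^2$,
\begin{equation}
q\equiv\frac{\kappa^4}{\Omega^4}=1-16k^2k'^2,\qquad 0\le k^2<\frac{2-\sqrt3}4 .
\end{equation}
On this interval $q^{1/4}K'$ decreases strictly from $\infty$ to $0$. There is thus a unique $k_*$ in it with
\begin{equation}
(1-16k_*^2k_*'^2)^{1/4}K'(k_*)=\frac\pi2,\label{kstar}
\end{equation}
and the condition $y_c\le K'$ is equivalent to $q\ge q_*\equiv1-16k_*^2k_*'^2$.

Every ray is a critical ray of the Kerr black hole with mass $M_c=g_cM$ and the same $a$. At $r=r_c$, the double-root conditions give
\begin{equation}
P=\frac{2r\Delta}{r-M_c},\qquad\cK=\frac{P^2}\Delta,\qquad\Delta=r^2-2M_cr+a^2,\label{sph}
\end{equation}
and $r_c>M_c$ by Eq.~\eqref{Ppos}. Put $r_c=M_c(1+t)$ and $\epsilon=1-a^2/M_c^2$. From $\kappa^2=4r_c^2+2P-\cK$ we find
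\begin{equation}
z\equiv\frac{\kappa^2}{r_c^2}=\frac{4(t^3+\epsilon)}{t^2(1+t)} .
\end{equation}
Moreover, $A=r_c^2(6-z)$, $a^2\eta=r_c^4(3-z)$ and $\Omega^4=A^2+4a^2\eta$. Therefore
\begin{equation}
q=\frac{z^2}{(4-z)(12-z)},\qquad0<z\le3,
\end{equation}
which increases with $z$.

For $0<\epsilon\le1$, the derivative of $z$ with respect to $t>0$ has the sign of $t^3-\epsilon(2+3t)$. The minimum is at the unique positive zero $t_\epsilon$ of this cubic, where
\begin{equation}
\epsilon=\frac{t_\epsilon^3}{2+3t_\epsilon},\qquad z_{\min}=\frac{12t_\epsilon}{2+3t_\epsilon},\qquad q_{\min}=\frac{3t_\epsilon^2}{4(1+t_\epsilon)} .
\end{equation}
Both $t_\epsilon$ and $q_{\min}$ increase with $\epsilon$.

For $\epsilon<1$ this minimum is attained by an actual critical ray. The orbit lies outside the horizon because $t_\epsilon^2>\epsilon$. Equation~\eqref{sph} defines $\lambda$ and $\eta$, with $\eta>0$ because $z_{\min}<3$, and these constants are realized by a ray with $\bm n_0\perp\bm e_3$. The remaining factor of the radial potential is $r^2+2r_cr-a^2\eta/r_c^2$. It equals $\kappa^2>0$ at $r_c$ and increases beyond it, so $r_c$ is the largest zero.

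Now define $t_*>0$ and $a_*$ by
\begin{equation}
\frac{3t_*^2}{4(1+t_*)}=q_*,\qquad \frac{a_*^2}{M^2}=1-\frac{t_*^3}{2+3t_*} .\label{astar}
\end{equation}
If $a\le a_*$, every scattered ray has $a/M_c<a_*/M$, and so $q\ge q_*$. If $a_*<a<M$, the minimizing critical ray has $q<q_*$. If $a=M$, the same holds for the critical rays with small $t$, since $z=4t/(1+t)$. In the last two cases the persistence property applies.

\medskip\noindent\textbf{Result 4.} \emph{For a Kerr lens with any constant velocity, including zero, the PM series of the outgoing four-momentum converges for every scattered ray if and only if $a\le a_*$.}

\medskip
Equation~\eqref{kstar} can be solved by hand with the expansion~\cite{DLMF}
\begin{equation}
K'=\ell+\frac{k^2}{4}(\ell-1)+\frac{9k^4}{64}\Big(\ell-\frac76\Big)+\cdots,\qquad \ell=\ln\frac4k .
\end{equation}
This gives $k_*^2\approx0.0601$, $q_*\approx0.0963$, $t_*\approx0.428$ and $a_*\approx0.988M$, which is below Thorne's accretion limit of $0.998M$~\cite{Thorne}. The divergence cannot be seen in the equatorial plane, where $k=0$ and $K'$ is infinite.

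\section{Summary}\label{sec5}

We have extended the second-order polar-axis deflection by a moving KN black hole to all PM orders, all directions of incidence and all constant velocities. The two radial integrals that determine the outgoing ray have explicit positive coefficients, and their series converge for every ray that escapes capture. The series of the observables behave differently. The polar-axis angle has a critical lens speed, Eq.~\eqref{vP}, and the momentum of an inclined ray in the Kerr field has a critical spin, Eq.~\eqref{astar}. Beyond these thresholds, truncating the radial integrals instead of the observables still gives a convergent approximation.

Two questions are not settled here. We have no sharp criterion for the direction $\bm n'$ when a rotating lens moves obliquely to its axis, although Results~1 and 2(a) cover that case. We have also not determined the domain of convergence of the series reordered in powers of $1/b$, except for a Schwarzschild lens.

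\appendix

\section{The radius $r(\xi)$ maps the upper half-plane into itself}\label{appA}

The function $r(\xi)$ is a root of the monic quartic $R_g$ with $g=g_c-\xi^2$. For $\Imag\xi>0$, this $g$ is either nonreal or greater than $g_c$. We first show that the roots of $R_g$ are then simple.

By Eq.~\eqref{N}, a multiple root is a zero of $N$, and is therefore real. The condition $R_g'=0$ gives $g=-R_0'(r)/(2M\cK)$, which excludes nonreal $g$. For $g>g_c$, write $R_g=r^4-Ar^2+Br-C$ with $A,B>0$ and $C\ge0$. There are four cases.
\begin{itemize}
\item By Descartes' rule of signs, there is exactly one negative root, and it is simple.
\item A root at $0$ is simple, because $B\ne0$.
\item There is no root in $(0,r_Q]$, where $R_0<0$ and $U\le0$.
\item A multiple root beyond $r_Q$ must be $r_*$ or $r_c$, which would give $g=f(r)\le g_c$.
\end{itemize}
The roots are thus simple, and by the monodromy theorem $r(\xi)$ extends holomorphically to $\Imag\xi>0$.

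This extension is never real. For nonreal $g$, a real root would be a common zero of $U$ and $R_0$, and so a root for every $g$. The nonconstant branch $r(\xi)$ cannot meet such a root, because the roots are simple. On the imaginary axis, $r(iy)=r_c+iy\,r'(0)+\cdots$ is nonreal for small $y>0$. It remains nonreal as $y$ increases, since a nonreal root of a real polynomial can reach the real axis only as a multiple root. Hence $\Imag r$ has a fixed sign in the upper half-plane, and this sign is positive because $r'(0)>0$.

\section{Proof of property (S2)}\label{appB}

The measure $\mu$ satisfies $\int|\ln\sigma|\,\dd\mu<\infty$. For small $\sigma$ this follows from the finiteness of Eq.~\eqref{bessel}, and for large $\sigma$ from $\int\sigma\,\dd\mu=-h'(0)<\infty$. In the sector $|\arg z|\le\pi/4$, the function $K_0(z)+\ln z$ has a real limit at $0$ and is bounded by a constant times $1+\ln(1+|z|)$. Dominated convergence in Eq.~\eqref{bessel} therefore gives
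\begin{equation}
T=-\frac{\ln\delta}\kappa+C_0+o(1)\qquad\left(\delta\to0,\ |\arg\delta|\le\frac\pi2\right),
\end{equation}
uniformly in $\arg\delta$, with $C_0$ real. For real $\delta$ this is the familiar logarithm of the strong deflection limit~\cite{Bozza,GL2}.

Put $\delta=\exp[\kappa(C_0-\zeta)]$. Then $T=\zeta+o(1)$ as $\Real\zeta\to+\infty$, uniformly for $|\Imag\zeta|\le\pi/(2\kappa)$. Given $|y|<\pi/(2\kappa)$, choose $0<\varepsilon<\pi/(2\kappa)-|y|$. For large $x$, Rouch\'e's theorem gives a solution of $T=x+iy$ with $|\zeta-x-iy|<\varepsilon$. It has $|\arg\delta|\le\kappa(|y|+\varepsilon)<\pi/2$, and $|\delta|\to0$ as $x\to\infty$. For large $x$ we thus have $|\delta|<2g_c\cos(\arg\delta)$, which is the condition $|g_c-\delta|<g_c$. The solution therefore lies in $\mathbb D$.

\end{document}
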